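\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{{\cal S}}

\begin{document}
\begin{center}
\Large\bf
Moving matter and the Newtonian limit in the nonlinear Randall--Sundrum model
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}

\noindent
{\bf Abstract:}
We prove that the full nonlinear equations of the two-brane Randall--Sundrum model have a Newtonian limit. For analytic distributions of fluids or collisionless matter on both branes, without symmetry, we construct exact time-dependent solutions whose time of existence is independent of the speed of light $c$ and of the brane separation $L$. They approach solutions of the Euler--Poisson or Vlasov--Poisson equations with error ${\cal O}(1/c)+{\cal O}(L^2)$, and the limiting force is attractive at all distances.

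\section{Introduction}

In the model of Randall and Sundrum \cite{RS}, matter is confined to the two boundaries of a slab of anti-de Sitter space. The effective equations on the boundary \cite{SMS} seemed to predict antigravity on the brane of negative tension. Dick and Mikulovicz \cite{DM} stressed that matter enters through Neumann conditions for the bulk metric. They solved the static linearized problem between two concentric three-spheres and concluded that gravity is attractive and has a Newtonian limit.

The support for this conclusion has remained perturbative or numerical. Garriga and Tanaka \cite{GT} found linearized Brans--Dicke gravity on either brane. Second order static perturbations were computed in \cite{KT}, formal derivative expansions were developed in \cite{grad}, and static stars on a single brane were constructed numerically in \cite{Wis}. Local well-posedness is known for the vacuum equations with umbilic boundary \cite{FS}, which excludes brane matter. None of this shows that a Newtonian motion of brane matter is approximated by an exact solution. In $3+1$ dimensions the corresponding statement is a theorem of Rendall \cite{Ren} for collisionless matter and of Oliynyk \cite{Oli} for fluids.

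In the present paper we prove such a theorem for the two-brane model. To our knowledge it is the first one for a brane world. The limiting potential is the known potential of the linearized theory. What is new is that it governs exact solutions with moving, self-gravitating matter.

Our method is to solve the equations in a square in the complex time plane, where the wave operator has an inverse with elliptic bounds. Several ingredients are borrowed. Integration along complex paths on which exponentials decay is classical for ordinary differential equations \cite{Olv}. The metric ansatz goes back to \cite{CGR}, and the gauge and the relations between the mode functions are those of \cite{Lim}. The gauge condition is imposed on a boundary as in \cite{And}. Fourier norms with a shrinking radius of analyticity are used as in \cite{DR}, and collisionless matter is decomposed into fluids as in \cite{Gre}.

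We write $\eps=1/c$, $x^0=t/\eps$ and $x^5=z$, so that $\partial_0=\eps\partial_t$. Greek indices run from $0$ to $3$, the indices $M,N,P,Q$ also take the value $5$, and $\nabla$ without an index is the gradient in $x\in\mathbb{R}^3$.

\section{Differences to the static linear theory}

The branes are located at $z_1=0$ and $z_2=L$, and we choose the unit of length such that $L\le1$. The background metric is
\[
g^{(0)}_{MN}=a^2\eta_{MN},\qquad a=(1+\kappa z)^{-1},\qquad \kappa\ge0 .
\]
We put $b=\kappa a$, $a_i=a(z_i)$, $s_1=1$ and $s_2=-1$. With the Planck mass $\mu$ normalized as in \cite{DM}, the equations in the bulk and on the branes are
\be\label{bulk}
E_{MN}\equiv R_{MN}+4\kappa^2g_{MN}=0,
\ee
\be\label{israel}
K_{\mu\nu}=s_i\kappa\,q_{\mu\nu}+\mu^{-3}\Big(T_{\mu\nu}-\tfrac13q_{\mu\nu}q^{\sigma\tau}T_{\sigma\tau}\Big).
\ee
Here $q$ is the induced metric and $K_{\mu\nu}$ is the extrinsic curvature for the outward normal. We write $q=a_i^2\tilde q$ and $\tilde q=\eta+\eps^2\ell$, and we define the potential on brane $i$ by $U_i=-\ell_{00}/2$.

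The matter on brane $i$ consists of barotropic fluids, labelled by a parameter $\alpha$ in a finite measure space ${\cal A}_i$. We usually suppress the label. A fluid has proper density $\varrho$ and enthalpy $h=1+\eps^2w(\varrho)$. Here $w$ is a real polynomial with $w(0)=0$, whose degree and coefficients are bounded in $\alpha$. The momentum $\pi_\mu=(-1-\eps^2{\cal H},\eps p_j)$, the coordinate density $\rho$ and the velocity $v$ satisfy
\be\label{algebraic}
\tilde q^{\mu\nu}\pi_\mu\pi_\nu=-h^2,\qquad
\rho=\varrho\sqrt{-\tilde q}\,\pi^0/h,\qquad \eps v^j=\pi^j/\pi^0 ,
\ee
where indices are raised with $\tilde q$. The energy momentum tensor is
\[
T_{\mu\nu}=\frac{\eps^2}{a_i^2}\int_{{\cal A}_i}d\alpha\,
\Big(\frac{\varrho}{h}\pi_\mu\pi_\nu+\eps^2\tilde q_{\mu\nu}\int_0^\varrho d\varrho'\,\varrho'w'(\varrho')\Big).
\]
It is conserved if the relativistic Euler equations hold, i.e.\ particle conservation and $\pi^\mu\partial_{[\mu}\pi_{\nu]}=0$:
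\be\label{euler}
\partial_t\rho=-\nabla\cdot(\rho v),\qquad
\partial_tp=v\times(\nabla\times p)-\nabla{\cal H}.
\ee
For $(\rho,p,\ell)$ in any bounded set of complex values and small $\eps$, the implicit function theorem solves (\ref{algebraic}) holomorphically:
\be\label{implicit}
\varrho/\rho=1+{\cal O}(\eps),\quad v=p+{\cal O}(\eps),\quad
{\cal H}=\tfrac12p^2+w(\rho)+U_i+{\cal O}(\eps).
\ee
Collisionless matter is included. One takes $w=0$, lets $\alpha$ be the initial momentum, and forms the weak solution $\int d\alpha\,\rho_\alpha\delta(p-p_\alpha)$ of the Vlasov equation.

The limiting equations will be
\be\label{newton}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad
\partial_tv+v\cdot\nabla v+\nabla w(\rho)=-\nabla U_i,
\ee
with $U_i=\sum_jV_{ij}*\rho^{(j)}$, $\rho^{(j)}=\int_{{\cal A}_j}d\alpha\,\rho$ and
\be\label{kernel}
V_{ij}(r)=-\frac Gr\Big(c_{ij}+\frac43\sum_{n\ge1}\frac{f_n(z_i)f_n(z_j)}{f_0^2}\,e^{-m_nr}\Big),
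\ee
\[
G=\frac{f_0^2}{8\pi\mu^3},\qquad c_{ij}=1+\frac{a_2^2}{3a_i^2a_j^2}.
\]
The $f_n$ are the Neumann eigenfunctions of $-a^{-3}\partial_za^3\partial_z$, orthonormal in $L^2(a^3dz)$, with eigenvalues $m_n^2$ and $m_0=0$.

We prescribe real initial data $\rho^0\ge0$ and $v^0=\bar v+\tilde v$, measurable in $\alpha$. The part $\bar v$ is independent of $x$ and bounded in $\alpha$, and for some $R>0$ the Fourier transforms obey
\be\label{data}
\sup_{\alpha,k}\,e^{2R|k|}\big(|\widehat{\rho^0}(k)|+|\widehat{\tilde v}(k)|\big)<\infty .
\ee
No smallness is assumed. For example, any finite sum of Gaussians is allowed.

\medskip\noindent
{\bf Theorem.} {\it Fix the data, $G$ and the product $\kappa L$. There is a time $t_*>0$ with the following property. For every $L\le1$ and all $\eps<\eps_0(L)$, eqs.\ (\ref{bulk}--\ref{euler}) have a solution on $|t|<t_*$ with $\rho=\rho^0$ and $p=v^0$ at $t=0$. It is smooth up to the branes, and its metric is $g^{(0)}+{\cal O}(\eps^2)$ and tends to $g^{(0)}$ for $|x|\to\infty$.

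If $(\rho^N,v^N,U^N)$ solves (\ref{newton},\ref{kernel}) with the same data, then uniformly in $t$, $x$ and $\alpha$
\be\label{limit}
|\rho-\rho^N|+|v-v^N|+|\nabla U_i-\nabla U_i^N|\le C_L\,\eps .
\ee
If (\ref{kernel}) is replaced by Poisson's equation $\Delta U_i=4\pi G\sum_jc_{ij}\rho^{(j)}$, the bound becomes $C_L\eps+CL^2$, with $C$ independent of $L$. Moreover $V_{ij}'(r)>0$ for all $i,j$ and $r>0$.}

\medskip
Three difficulties are absent from the static linear problem:\\
$\bullet$ Waves travel with speed $1/\eps$, and the retarded Green's function does not return the two derivatives which the nonlinear terms consume.\\
$\bullet$ The radion is massless. Nonlinear terms without derivatives would decay like $r^{-2}$ and produce an infrared divergence.\\
$\bullet$ A solution of the gauge fixed equations has to satisfy the gauge condition exactly.

Complex time removes the first difficulty and the choice of variables removes the second. The third is settled by an energy identity in imaginary time.

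\section{The gravitational field of moving matter}

We write $g=a^2\gamma$ and parametrize $\gamma$ by $u=(\psi_{\mu\nu},A_\mu,\phi)$:
\be\label{ansatz}
\gamma_{\mu\nu}=e^{-\phi}(\eta_{\mu\nu}+\psi_{\mu\nu}),\qquad
\gamma_{\mu5}=A_\mu,\qquad\gamma_{55}=(1+\phi)^2 .
\ee
Indices on $u$ are raised with $\eta$. We use $\psi=\psi^\mu{}_\mu$, $\chi_{\mu\nu}=\psi_{\mu\nu}-\frac12\eta_{\mu\nu}\psi$ and $\Box=\partial^\mu\partial_\mu$. The operators $D_j=\partial_z-jb$ satisfy $D_0D_3=D_2D_1$, and $-D_{3-j}$ is the formal adjoint of $D_j$ in $L^2(a^3dz)$.

In terms of the curvature and connection of $\gamma$,
\[
E_{MN}=R_{MN}(\gamma)-3b\Gamma^5_{MN}-b\gamma^{PQ}\Gamma^5_{PQ}\gamma_{MN}+4b^2(1-\gamma^{55})\gamma_{MN}.
\]
We introduce the gauge functions
\[
H_\mu=\partial^\nu\chi_{\mu\nu}+D_3A_\mu,\qquad
H_5=\partial^\mu A_\mu-\tfrac12D_0\psi+3D_2\phi,
\]
and first solve, instead of (\ref{bulk}),
\be\label{reduced}
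E_{MN}={\cal G}_{MN}\equiv\partial_{(M}H_{N)}-bH_5\eta_{MN}.
\ee
The linear part of $-2(E-{\cal G})_{MN}$ is
\[
(\Box+D_3D_0)\delta\gamma_{MN}+6b^2\delta^5_{(M}\delta\gamma_{N)5}-2b^2\eta_{MN}\delta\gamma_{55},
\]
with $\delta\gamma_{\mu\nu}=\psi_{\mu\nu}-\phi\eta_{\mu\nu}$ and $\delta\gamma_{55}=2\phi$. Hence (\ref{reduced}) is equivalent to
\be\label{wave}
{\cal L}u\equiv\big((\Box+D_3D_0)\psi_{\mu\nu},\,(\Box+D_0D_3)A_\mu,\,(\Box+D_1D_2)\phi\big)={\cal N}(u),
\ee
where ${\cal N}$ is at least quadratic. Its $A$ component comes from $E_{\mu5}$, and its other components come from $E_{\mu\nu}$ and $E_{55}$.

On the branes we impose $A_\mu=0$ and $H_5=0$. Then (\ref{israel}) reads
\[
D_0\psi_{\mu\nu}-(\eta+\psi)_{\mu\nu}D_2\phi=B_{\mu\nu}\equiv
-\frac{2s_i(1+\phi)e^\phi}{\mu^3a_i}\Big(T_{\mu\nu}-\tfrac13q_{\mu\nu}q^{\sigma\tau}T_{\sigma\tau}\Big),
\]
and together these conditions are equivalent to $A_\mu=0$ and
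\be\label{bc}
D_2\phi=\beta_\phi\equiv\frac{B^\mu{}_\mu}{2-\psi},\qquad
D_0\psi_{\mu\nu}=\beta_{\mu\nu}\equiv B_{\mu\nu}+(\eta+\psi)_{\mu\nu}\beta_\phi .
\ee
Note that $\beta^\mu{}_\mu=6\beta_\phi$ identically.

From now on we replace $u$ and $\beta$ by $\eps^2u$ and $\eps^2\beta$. The source in (\ref{wave}) becomes $\eps^2{\cal N}_\eps(u)$ with ${\cal N}_\eps(u)=\eps^{-4}{\cal N}(\eps^2u)$. By (\ref{implicit}),
\be\label{beta}
\beta=\beta^0+\eps\int_{{\cal A}_i}d\alpha\,\rho\,\Phi_\eps(\rho,p,u),
\ee
\[
\beta^0_{\mu\nu}=-\frac{2s_i\rho^{(i)}}{\mu^3a_i^3}\Big(\delta^0_\mu\delta^0_\nu+\tfrac12\eta_{\mu\nu}\Big),\qquad
\beta^0_\phi=-\frac{s_i\rho^{(i)}}{3\mu^3a_i^3},
\]
where $\Phi_\eps$ is holomorphic and uniformly bounded on bounded sets.

\medskip\noindent{\it Modes and norms.}
Let $\Omega$ be a large number, to be fixed below, and put $t_*=R/(2\Omega)$. All fields will be holomorphic in the square
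\[
{\cal D}=\{t\in\mathbb{C}:\ |{\rm Re}\,t|+|{\rm Im}\,t|<t_*\}.
\]
We assume $\eps\le t_*$ and $\eps\le1/(4\Omega)$. Constants $C$ depend only on the data, $R$, $G$ and $\kappa L$. Constants $C_L$ may also depend on $L$ and $\Omega$, but not on $\eps$.

We expand $\psi_{\mu\nu}$ and $H_\mu$ in the $f_n$, the fields $A_\mu$ and $H_5$ in functions $e_n$, and $\phi$ in functions $d_n$. For $n\ge1$ these are defined by
\[
D_0f_n=m_ne_n,\quad D_3e_n=-m_nf_n,\quad D_1e_n=m_nd_n,\quad D_2d_n=-m_ne_n .
\]
There is no $e_0$, and $d_0=a_2f_0/a^2$. The $e_n$ are the orthonormal Dirichlet eigenfunctions of $-D_0D_3$. The $d_n$ are the orthonormal eigenfunctions of $-D_1D_2$ with $D_2d_n=0$ on the branes. Since $e_n(z_i)=0$, we have $d_n(z_i)=-f_n(z_i)$ for $n\ge1$. Sturm--Liouville asymptotics and scaling in $z$ give
\be\label{SL}
n/(CL)\le m_n\le Cn/L,\qquad f_n(z_i)^2+d_n(z_i)^2\le C/L .
\ee

For the dependence on $z$ we use the interpolation space $Z^0=(L^2,H^1)_{1/4,\infty}$ on $[0,L]$, and $Z^1=\{y\in Z^0:\,y'\in Z^0\}\subset H^1$. Multiplication by an $H^1$ function is bounded on $L^2$ and on $H^1$. Therefore $Z^1$ is an algebra and $Z^1Z^0\subset Z^0$. Interpolation between $L^2$ and $H^1_0$ gives the same spaces as interpolation between $L^2$ and $H^1$ for exponents below $1/2$ \cite{LM}. Consequently, in each of the three bases, the norm of $Z^0$ is equivalent to
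\be\label{star}
|y|_*=\sup_{j\ge0}\,2^{j/4}\Big(\sum_{2^j\le n+1<2^{j+1}}|y_n|^2\Big)^{1/2}.
\ee
The sequence $1/(n+1)$ has finite norm.

We pass to Fourier transforms in $x$ without changing notation, and put $\langle k\rangle=1+|k|$. For $Z=\mathbb{C},Z^0,Z^1$, let $\cS_{\lambda,\sigma}(Z)$ consist of the functions, holomorphic in $t$ and measurable in $k$, with finite norm
\[
\|y\|_{\lambda,\sigma;Z}=\sup_{t\in{\cal D},\,k\ne0}\min(1,|k|)^\lambda\langle k\rangle^\sigma e^{(R-\Omega|t|)|k|}\|y(t,k)\|_Z .
\]
For matter fields we also take the supremum over $\alpha$. The exponential weight is submultiplicative. Estimating the convolution of the remaining powers of $|k|$ gives, for $\sigma\ge4$ and $0\le\lambda,\lambda'<3$, the bounded product
\be\label{product}
\cS_{\lambda,\sigma}\cdot\cS_{\lambda',\sigma}\subset\cS_{\lambda'',\sigma}
\qquad\mbox{if }\lambda''\ge0\mbox{ and }\lambda''>\lambda+\lambda'-3 .
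\ee
In particular $\cS_{2,\sigma}$ is a Banach algebra and $\cS_{0,\sigma}$ is an ideal in it. Integration along the ray from $0$ to $t$ gains a derivative. Indeed $\int_0^{|t|}dr\,e^{-\Omega|k|r}\le\min(t_*,1/(\Omega|k|))$, so that
\be\label{gain}
\Big\|\int_0^tdt'\,y\Big\|_{\lambda,5}\le\frac C\Omega\,\|y\|_{\lambda,4}.
\ee

The combinations $\xi=(D_0\psi_{\mu\nu},D_2\phi,A_\mu,D_3A_\mu)$ contain no zero modes. We measure the metric by
\[
\|u\|_X=\|u\|_{2,5;Z^1}+\|\partial_\mu u\|_{1,4;Z^1}+\|\xi\|_{\frac12,4;Z^1}
+\|(\partial_\mu\xi,\partial_\mu\partial_\nu u)\|_{\frac12,4;Z^0}.
\]
Sources $F=(F_\psi,F_A,F_\phi)$ and boundary data are measured by
\[
\|F\|=\|(F_\psi,F_\phi)\|_{0,4;Z^0}+\|F_A\|_{\frac12,4;Z^0},\qquad
\|\beta\|=\|\beta\|_{0,5}+\|\partial_0\beta\|_{0,4}.
\]

\medskip\noindent{\it The nonlinear terms.}
For small $\eps$, the map ${\cal N}_\eps$ is bounded and Lipschitz in these norms on bounded sets, uniformly in $\eps$. To see this, eliminate the $z$-derivatives of $u$ in favour of $\xi$. Schematically,
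\[
E=c_0+c_1\,\partial_\mu(\psi,\phi)+c_2\,(\xi,\partial_M\xi,\partial_\mu\partial_\nu u)+c_3\,(\partial_\mu u,\xi)^2 .
\]
The coefficients are polynomial in $b$ and holomorphic in $u$ near $0$. Since $A$ is part of $\xi$, we may take $c_0$ and $c_1$ independent of $A$.

If $\psi_{\mu\nu}$ and $a^2\phi$ are constant and $A=0$, the warp factor in (\ref{ansatz}) satisfies $\partial_z\ln(ae^{-\phi/2})=-\kappa\sqrt{g_{55}}$. The metric is then an exact solution of (\ref{bulk}), and this forces $c_0=0$. Covariance under $x^\mu\to-x^\mu$ shows that $c_1$ vanishes in $E_{\mu\nu}$ and $E_{55}$.

Thus, up to holomorphic factors, ${\cal N}$ contains three types of terms. The terms $u\,(\xi,\partial_M\xi,\partial_\mu\partial_\nu u)$ and $(\partial_\mu u,\xi)^2$ lie in $\cS_{0,4}(Z^0)$ by (\ref{product}). The terms $u\,\partial_\mu u$ lie in $\cS_{\frac12,4}(Z^0)$ and occur only in the $A$ component. This proves the assertion.

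\medskip\noindent{\it The linear problem.}
Let $F$ and $\beta$ be given, with $\beta^\mu{}_\mu=6\beta_\phi$. We construct a linear solution operator $u={\cal P}(F,\beta)$ for ${\cal L}u=F$ with $A=0$, $D_0\psi_{\mu\nu}=\beta_{\mu\nu}$ and $D_2\phi=\beta_\phi$ on the branes. It will satisfy
\be\label{vertex}
H_M=0\quad\mbox{at }t=\pm it_*,
\ee
\be\label{linear}
\|{\cal P}(F,\beta)\|_X\le C_L(\|F\|+\|\beta\|),\qquad
\|{\cal P}(0,\beta)|_{z_i}\|_{2,5}\le CL^{-1}\|\beta\| .
\ee

With $\omega^2=\omega_n^2=k^2+m_n^2$, the mode equations are
\be\label{mode}
(\partial_0^2+\omega^2)u_n=-F_n+\beta_n .
\ee
Here $\beta_n=a^3f_n\beta_{\mu\nu}|_0^L$ for $\psi_{\mu\nu}$, $\beta_n=a^3d_n\beta_\phi|_0^L$ for $\phi$, and $\beta_n=0$ for $A_\mu$. For fixed $k$ put $[y]=\sup_{\cal D}e^{(R-\Omega|t|)|k|}|y|$, and define
\[
J_\pm y(t)=\int_{\mp it_*}^tdt'\,e^{\pm i\omega(t-t')/\eps}\,y(t')
\]
along straight lines. On these lines $\pm{\rm Im}(t-t')\ge|t-t'|/\sqrt2$. The weight changes by at most $e^{\Omega|k||t-t'|}\le e^{\omega|t-t'|/(4\eps)}$, and therefore
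\be\label{J}
[J_\pm y]\le\frac{C\eps}{\omega+\eps/t_*}\,[y].
\ee
Within a dyadic block of (\ref{star}) the $\omega_n$ are comparable. By Minkowski's inequality, (\ref{J}) then also holds for the $\ell^2$ norm of each block.

Put $\Psi_0=-F_0+\beta_0$, and $\Psi_n=-F_n$ for $n\ge1$. Using $\partial_0J_\pm y=\eps y\pm i\omega J_\pm y$, one checks that (\ref{mode}) is solved by $u^p=u'+u''$, where
\be\label{particular}
u'_n=\frac{(J_+-J_-)\Psi_n}{2i\eps\omega},\qquad
u''_n=\frac{\beta_n-\frac12(J_++J_-)\partial_t\beta_n}{\omega^2}\quad(n\ge1),
\ee
and $u''_0=0$. The same identity and (\ref{J}) give
\be\label{bound1}
(\omega+\eps/t_*)\big(\omega[u'_n]+[\partial_0u'_n]\big)+[\partial_0^2u'_n]\le C[\Psi_n],
\ee
\be\label{bound2}
\omega^2[u''_n-\beta_n/\omega^2]+\omega[\partial_0u''_n]+[\partial_0^2u''_n]\le C[\partial_0\beta_n]/\omega .
\ee

We call a sequence $y_n(t,k)$ {\it controlled} if $y_0$ in $\cS_{0,4}$ and $(y_n)_{n\ge1}$ in $\cS_{\frac12,4}(Z^0)$ have norms at most $C_L(\|F\|+\|\beta\|)$. By (\ref{SL},\ref{bound1},\ref{bound2}) and the remark after (\ref{star}), the sequences
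\be\label{controlled}
\partial_0^2u_n,\qquad\omega_n\partial_0u_n,\qquad|k|\omega_nu_n,\qquad(\omega_nu_n)_{n\ge1}
\ee
are controlled for $u=u^p$.

For any solution of (\ref{mode}) this implies the first bound in (\ref{linear}). The coefficients of $\xi$ are $\pm m_nu_n$ and $A_{\mu,n}$, so all terms of $\|u\|_X$ except $\partial_z\xi$ are bounded directly. Eq.\ (\ref{mode}) is the weak form of the boundary value problem in $z$, with right hand side $F-\Box u\in L^2$. Hence $u\in H^2$, the boundary conditions hold, and the equation bounds $\partial_z\xi$.

It remains to arrange (\ref{vertex}). Let $H$ be the gauge function of $u^p$. The boundary conditions give $H_5=0$ on the branes. We may therefore integrate by parts:
\[
m_nH_{\mu,n}=\langle D_0H_\mu,e_n\rangle,\qquad m_nH_{5,n}=-\langle D_3H_5,f_n\rangle .
\]
The functions $D_0H_\mu$, $D_3H_5$ and $\nabla H$ are combinations of $\xi$, $\partial_M\xi$ and $\partial_\mu\partial_\nu u$. Together with (\ref{bound1}) for $n=0$, this shows that $(\omega_n+\eps/t_*)H_n$ is controlled.

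Each $H_n$ has a bounded time derivative and extends continuously to the vertices. The solution of $(\partial_0^2+\omega^2)Y=0$ with the same values there is
\[
Y=\sum_\pm H_n(\pm it_*)\,\frac{\sinh(\omega(t_*\mp it)/\eps)}{\sinh(2\omega t_*/\eps)} .
\]
Since $1/\sinh x\le Ce^{-x}(1+1/x)$, it satisfies
\be\label{Y}
\omega|Y|+|\partial_0Y|\le C(\omega+\eps/t_*)\sum_\pm e^{-\omega(t_*\mp{\rm Im}\,t)/\eps}\,|H_n(\pm it_*)| .
\ee
As in (\ref{J}), the exponential absorbs the change of the weight.

We now find a homogeneous solution $u^c$ with gauge function $Y$. At level $n$, collect the fields into the symmetric matrix
\[
S_{\mu\nu}=\chi_{\mu\nu},\qquad S_{\mu5}=iA_\mu,\qquad S_{55}=-\tfrac12\psi-3\phi .
\]
Let $P_J=(k,m_n)$, with $I,J,K\in\{1,2,3,5\}$. Then $(H_\mu,iH_5)_M=-\partial_0S_{0M}+iP_JS_{JM}$. This equals $\tilde Y_M=(Y_\mu,iY_5)$ if we choose
\[
S_{00}=0,\qquad S_{0J}=-iP_J\tilde Y_0/\omega^2,\qquad\Theta_J=\tilde Y_J+\partial_0S_{0J},
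\]
\[
S_{IJ}=-i(P_I\Theta_J+P_J\Theta_I)/\omega^2+iP_IP_JP_K\Theta_K/\omega^4 .
\]
For $n=0$ there is no $Y_5$ and no $A_\mu$, and we use only $S_{\mu\nu}$ and take $\phi=0$. The resulting $u^c_n$ solves the homogeneous mode equation, and
\be\label{uc}
\omega^2|u^c_n|+\omega|\partial_0u^c_n|+|\partial_0^2u^c_n|\le C(\omega|Y|+|\partial_0Y|).
\ee
Thus (\ref{controlled}) is controlled for $u^c$ as well. The operator ${\cal P}(F,\beta)=u^p-u^c$ satisfies (\ref{vertex}) and the first bound in (\ref{linear}). Complex conjugation exchanges the two vertices, so ${\cal P}$ preserves reality for real $t$.

For $F=0$ we can argue mode by mode, using $|H_n|\le C(\omega|u^p_n|+|\partial_0u^p_n|)$. Eqs.\ (\ref{bound1},\ref{bound2},\ref{Y},\ref{uc}) yield
\be\label{modewise}
\omega_0^2[u_0]\le C[\beta_0],\qquad
\omega_n^2[u_n]\le C\big([\beta_n]+[\partial_0\beta_n]/\omega_n\big)\quad(n\ge1).
\ee
By (\ref{SL}), $\sum_{n\ge1}\omega_n^{-2}\le CL^2$ and $\sum_{n\ge1}\omega_n^{-3}\le C/\langle k\rangle$. Summing (\ref{modewise}) on the branes gives the second bound in (\ref{linear}).

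\medskip\noindent{\it The coupled system.}
Consider the pairs $W=(\rho,p)$ which are real for real $t$, have the prescribed initial values, and obey
\[
\|\partial_t\rho\|_{0,4}+\|\partial_tp\|_{2,4}\le M_0 .
\]
They form a complete metric space, with the distance $d$ given by the same norm. If $\Omega\ge CM_0$, then (\ref{gain}) gives $\|\rho-\rho^0\|_{0,5}+\|p-v^0\|_{2,5}\le1$. We also assume $\eps M_0\le1$.

For given $W$, the reduced gravitational equations are solved by a fixed point of
\[
u\mapsto{\cal P}(0,\beta^0)+{\cal P}\big(\eps^2{\cal N}_\eps(u),\,\beta-\beta^0\big).
\]
The first term is bounded by $C_L$. By (\ref{beta},\ref{product},\ref{linear}), the second term and its Lipschitz constants in $u$ and $W$ are at most $C_L\eps$ on bounded sets. For small $\eps$ there is consequently a fixed point $u(W)$. Moreover
\be\label{uW}
u(W)={\cal P}(0,\beta^0)+{\cal O}(\eps),
\ee
and the remainder has Lipschitz constant ${\cal O}(\eps)$ in $W$.

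Now $1/(\mu^3L)\le8\pi G$. The second bound in (\ref{linear}) therefore shows that the brane values of $u(W)$ are bounded in $\cS_{2,5}$ by $C+C_L\eps$. Their Lipschitz constant in $W$ is at most $C/\Omega+C_L\eps$.

By (\ref{implicit}), $v$ and ${\cal H}$ are holomorphic functions of $\rho$, $p$ and these brane values, and they belong to the algebra $\mathbb{C}\oplus\cS_{2,5}$. Hence the right hand sides of (\ref{euler}) lie in $\cS_{0,4}$ and $\cS_{2,4}$. For small $\eps$ their norm is bounded by a constant $C$ which is independent of $M_0$, and we take $M_0$ to be this constant. Integrating them from $t=0$ defines a map of our metric space into itself, with Lipschitz constant $C/\Omega+C_L\eps$.

We fix $\Omega$ so large that $C/\Omega\le1/4$, and then take $\eps$ small. The map is a contraction, and its fixed point solves (\ref{israel}--\ref{euler}) and (\ref{reduced}). Neither $\Omega$ nor $t_*$ depends on $\eps$ or $L$.

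By Cauchy's estimates in $t$ and the exponential decay in $k$, all derivatives of $u$ in $t$ and $x$ take values in $H^2(0,L)\subset C^1$. The coefficient of $\partial_z^2u$ in (\ref{wave}) is $1+{\cal O}(\eps^2)$. Solving for $\partial_z^2u$ shows inductively that $u$ is smooth up to the branes. It tends to zero for $|x|\to\infty$ by the Riemann--Lebesgue lemma.

\medskip\noindent{\it The gauge condition.}
We have to show that $H=0$. The Codazzi equation and (\ref{israel}) express the mixed components of the Ricci tensor on the branes through $\nabla^\nu T_{\mu\nu}$, which vanishes. Since $g_{\mu5}=0$ there, we obtain $E_{\mu5}=0$. With (\ref{reduced}) this gives
\be\label{Hbc}
\partial_zH_\mu=0,\qquad H_5=0\qquad\mbox{on the branes}.
\ee
The Bianchi identity says that $\Sigma_{MN}={\cal G}_{MN}-\frac12g_{MN}g^{PQ}{\cal G}_{PQ}$ is divergence free. Both facts extend holomorphically to all $t\in{\cal D}$.

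We restrict to $t=is$ with $|s|<t_*$, where $\partial_0=-i\eps\partial_s$, and consider
\[
{\cal B}_g(V)=\int ds\,d^3x\,dz\,\sqrt{-g}\;\Sigma^M{}_N\nabla_MV^N .
\]
Let $V$ have compact support in $(s,x)$, with $V^5=0$ on the branes. Integration by parts gives ${\cal B}_g(V)=0$, because $\Sigma^5{}_\mu=0$ on the branes.

Let ${\cal B}_0$ be the same expression with $g$ replaced by $g^{(0)}$, at fixed $H$. In this case
\[
\Sigma_{MN}=\partial_{(M}H_{N)}-\tfrac12\eta_{MN}\partial^PH_P+\tfrac32bH_5\eta_{MN},
\]
\[
\sqrt{-g^{(0)}}\,\nabla_M\Sigma^M{}_N=a^3\big(\partial^M\Sigma_{MN}-3b\Sigma_{5N}+b\delta^5_N\eta^{PQ}\Sigma_{PQ}\big).
\]
The components of the last expression are $\frac12a^3(\Box+D_3D_0)H_\mu$ and $\frac12a^3(\Box+D_0D_3)H_5$. We use (\ref{Hbc}) to integrate by parts twice.

The bound on $\|u\|_X$ shows that $H$ and its first derivatives are square integrable, and $H$ vanishes at $s=\pm t_*$ by (\ref{vertex}). By density we may thus insert the complex conjugate $V^N=\overline{H_N}$. This yields ${\cal B}_g=0$ and
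\[
{\cal B}_0=\frac12\int a^3\Big(\eps^2|\partial_sH|^2+|\nabla H|^2+\sum_\mu|D_0H_\mu|^2+|D_3H_5|^2\Big).
\]
The difference $g-g^{(0)}$ and its first derivatives are uniformly ${\cal O}(\eps^2)$. In $L^2$ norms, therefore,
\[
|{\cal B}_g-{\cal B}_0|\le C_L\eps^2\big(\|\partial_MH\|+\|H\|\big)\big(\|\partial_MH\|+\|H_5\|\big).
\]
The Dirichlet conditions give $\|H_5\|+\|\partial_zH_5\|\le C_L\|D_3H_5\|$ and $\|H\|\le(2t_*/\eps)\|\eps\partial_sH\|$. Hence ${\cal B}_0\le C_L\eps\,{\cal B}_0$, and $H=0$ on the imaginary segment for small $\eps$. By the identity theorem $H=0$ in all of ${\cal D}$. Our solution thus satisfies the full Einstein equations (\ref{bulk}).

\section{The Newtonian limit in the Randall--Sundrum model}

We return to real $t$. There the field $u={\cal P}(0,\beta^0)$ is close to the instantaneous solution $\beta^0_n/\omega_n^2$:
\be\label{instant}
e^{(R-\Omega|t|)|k|}\,\big|u_n-\beta^0_n/\omega_n^2\big|\le C_L\,\eps\,\omega_n^{-3}\big([\beta^0]+[\partial_t\beta^0]\big).
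\ee
For $u''_n$ this is (\ref{bound2}). For $u^c_n$ it follows from (\ref{Y},\ref{uc}), because the weighted exponentials are at most $e^{-3\omega t_*/(4\eps)}\le C_L\eps/\omega$. For $u'_0$ we integrate by parts:
\[
J_\pm y=\pm\frac{i\eps}\omega\Big(y(t)-e^{\pm i\omega(t\pm it_*)/\eps}\,y(\mp it_*)-J_\pm\partial_ty\Big).
\]
The first term produces $\beta^0_0/\omega^2$, and the other two are estimated in the same way as before.

By (\ref{ansatz}) we have $U_i=-\frac12(\psi_{00}+\phi)+{\cal O}(\eps^2)$. With (\ref{beta}), the instantaneous solution contributes
\be\label{symbol}
U_i[\rho]=-\frac1{2\mu^3}\sum_j\sum_{n\ge0}
\frac{f_n(z_i)f_n(z_j)+\frac13d_n(z_i)d_n(z_j)}{k^2+m_n^2}\,\rho^{(j)} .
\ee
Inserting $d_0=a_2f_0/a^2$ and $d_n(z_i)=-f_n(z_i)$, we recognize the Fourier transform of $\sum_jV_{ij}*\rho^{(j)}$. Since $|k|\sum_n\omega_n^{-3}\le|k|^{-2}+C$, eqs.\ (\ref{uW},\ref{instant}) imply
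\be\label{force}
\|\nabla U_i-\nabla U_i[\rho]\|_{2,4}\le C_L\eps .
\ee
Here and below the suprema are restricted to real $t$, which does not affect (\ref{product}) or (\ref{gain}).

By (\ref{SL}), the zero mode part of (\ref{symbol}) is bounded by $C|k|^{-2}|\rho|$ and the remaining sum by $CL^2|\rho|$. The contraction argument of the previous section therefore applies to (\ref{newton}), both with the potential (\ref{symbol}) and with its zero mode part, which is the solution of Poisson's equation. We choose $M_0$ and $\Omega$ large enough for all three systems, still independently of $L$. Each of the two Newtonian maps has Lipschitz constant at most $1/2$, and the Newtonian solutions in the theorem are their unique fixed points.

By (\ref{implicit}) and (\ref{force}), the relativistic solution $W=(\rho,p)$ is a fixed point of the first Newtonian map up to an error $C_L\eps$. Hence
\[
d(W,W^N)\le\tfrac12d(W,W^N)+C_L\eps .
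\]
With (\ref{gain}), (\ref{force}) and $v=p+{\cal O}(\eps)$ this proves (\ref{limit}), since our norms dominate the supremum norm in $x$. The two Newtonian maps differ by at most $CL^2$, and so do their fixed points. This proves the second estimate of the theorem.

It remains to determine the sign of the force. For $i=j$ every term in (\ref{kernel}) is attractive. For $i\ne j$ we have $c_{12}=4/3$, and
\[
V_{12}(r)=-\frac{2}{3\mu^3}\int_0^\infty d\tau\,\frac{e^{-r^2/4\tau}}{(4\pi\tau)^{3/2}}\sum_{n\ge0}f_n(0)f_n(L)\,e^{-m_n^2\tau}.
\]
The sum is a Neumann heat kernel and is positive, so $V_{12}'>0$. This completes the proof.

\medskip
In the proper units of brane $i$, the Newton constant is $Gc_{ii}a_i^2$. The factors $c_{11}=1+a_2^2/3$ and $c_{22}=1+1/(3a_2^2)$ are the Brans--Dicke factors which follow from \cite{GT}.

For the flat background used in \cite{DM}, i.e.\ $\kappa=0$, the kernel can be summed:
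\[
V_{11}(r)=-\frac{1}{6\pi\mu^3Lr}\coth\frac{\pi r}{2L}.
\]
The corrections to Newton's law are exponentially small, and the reduced Planck mass is given by $m_{Pl}^2=\frac34\mu^3L$. This differs from the relation $m_{Pl}^2=3\mu^3L$ proposed in \cite{DM}, but it agrees with the series derived there for a mass $m$ on a sphere of large radius. That series contains
\[
\sum_{l\ge1}\frac{l+1}{l(l+2)}\sin((l+1)\theta)\to\frac\pi2\qquad(\theta\to0^+),
\]
and so it reduces to $-m/(6\pi\mu^3Lr)$ at distances $r$ much smaller than the radius.

The theorem is local in time and requires analytic matter data. The construction selects the bulk data, and we make no statement about bulk data with arbitrary gravitational radiation. The single brane model and models with a stabilized radion are not covered.

We conclude that every Newtonian motion with data (\ref{data}) is, for a finite time, the limit of exact solutions of the two-brane model. The force in this limit is attractive on both branes and between them.

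\end{document}
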